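\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\zz}{\mathbb Z}
\newcommand{\qq}{\mathbb Q}
\newcommand{\cc}{\mathbb C}
\newcommand{\pp}{\mathbb P}
\newcommand{\laz}{\mathbb L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\fo}{\mathfrak o}
\newcommand{\ov}{\overline}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\title{Torsion motives and power operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Vishik, a smooth projective variety whose Chow motive has a
summand of $p$-level $n$ has dimension at least $(p^n-1)/(p-1)$. The original
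proof relies on symmetric operations and, through them, on the classification
of unstable operations in algebraic cobordism. We deduce the theorem from the
construction $[V\to Y]\mapsto[V^p\to Y^p]$, by comparing the valuations of two
elements of a discrete valuation ring. We include a short direct proof that
this construction respects the cobordism relations.
\end{abstract}

\section{Introduction}

This note gives a more elementary proof of the dimension bound for {\it torsion
motives} found by Vishik in \cite{TM}.

The first non-zero Chow motives killed by an integer were found by
Gorchinskiy--Orlov \cite{GO} inside the motives of surfaces. Vishik measures the
complexity of such a motive by its {\it $p$-level}, which counts the elements
$p,v_1,v_2,\ldots$ of the Lazard ring acting nilpotently on its cobordism
version. He proves in \cite[Theorem 2.19]{TM} that a summand of $p$-level $n$ can
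occur in the motive of $X$ only if
$$\dim(X)\geq\frac{p^n-1}{p-1}.$$
His proof, the only one known to us, repeatedly divides a relation by $v_{n-1}$.
It needs the {\it symmetric operations} of \cite{SOp}, their action on graded
cobordism, and a computation of Sechin--Semenov \cite{SS}. For odd $p$, the
construction of these operations rests on the classification of all unstable,
not necessarily additive, operations in \cite{SU,PO}.

We prove the same statement, for all $p$ and $n$ and over any field of
characteristic zero, without any of this theory -- see Theorem \ref{main}. Our
only operation is the $p$-th power $P$ of a cycle, taken with its cyclic symmetry.
Suppose that $\alpha$ kills a projector $\rho$ on a variety of dimension $d$. Then
$P(\alpha)$ kills $P(\rho)$, whose leading term is a unit times $t^{d(p-1)}\rho$,
with $t$ the equivariant parameter (Proposition \ref{relation}). But in a suitable
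discrete valuation ring with uniformizer $t$, the valuation of $P(\alpha)$ is
$p^{n-1}$ times smaller than that of $\alpha$ (Proposition \ref{valuation}). If
$\alpha$ was chosen of minimal valuation, the factor $t^{d(p-1)}$ has to make up
the loss, and this gives the bound.

In complex cobordism $P$ is due to tom Dieck \cite{tD}, and Quillen \cite{Qu} used
it to obtain structural results. The version for Chow groups is due to Brosnan
\cite{Br}. For algebraic cobordism, Vishik \cite[Section 4]{SOp} names the double
point relations as the obstacle to a geometric construction, and derives a
quotient of $P$ from his classification instead. We remove the obstacle in the
Appendix: every double point relation is pulled back from a cellular variety,
where topology applies. This is in the spirit of the principle of \cite{SU} that
products of projective spaces control operations. On $\mathrm{MGL}$, power
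operations also come from the norms of Bachmann--Hoyois \cite{BH}. See
Tausendpfund \cite{Ta} and Buchanan \cite{Bu} for recent algebraic versions of
Quillen's argument. We do not use these constructions.

The valuation argument is modelled on Hahn's proof that a $K(n-1)$-acyclic
$\mathrm H_\infty$-ring is $K(n)$-acyclic. For Morava $E$-theory, Proposition
\ref{valuation} and the passage to coordinates in Proposition \ref{relation} can
be found in \cite[Section 4]{Ha}. What we add is the factor $t^{d(p-1)}$, which
turns his vanishing statement into a bound on the dimension.

No result of \cite{TM} is used below. Its second part, on surfaces, is not
discussed here; for later work and corrections to that part see \cite{HN}.

\section{Cobordism, levels and powers}

The ground field $k$ has characteristic zero, $p$ is a fixed prime, and smooth
varieties are quasi-projective. We write $\Omega(Y)=\bigoplus_i\Omega^i(Y)$ for
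the algebraic cobordism of Levine--Morel. It is an oriented cohomology theory, so
it has homotopy invariance, the projective bundle formula and transversal base
change. Its coefficient ring is the Lazard ring $\laz$, which sits in non-positive
degrees. For $k\subset\cc$ there is a realization
$\Omega^*(Y)\to MU^{2*}(Y(\cc))$, which respects pull-backs and push-forwards and
is bijective for a point. We need three more basic facts from \cite{LM}.
\begin{itemize}
\item {\it Localization} (Theorem 3.2.7). For $Z\subset Y$ closed, the sequence
$\Omega_*(Z)\to\Omega_*(Y)\to\Omega_*(Y\setminus Z)\to0$ is exact.
\item {\it Degree formula} (Theorem 4.4.7). The $\laz$-module $\Omega_*(Z)$ is
generated by the classes of resolutions of the integral closed subschemes of $Z$.
\item {\it Excess formula} (Theorem 6.6.9). If smooth closed subvarieties
$Z,Y'\subset Y$ have smooth scheme-theoretic intersection $Z'$, then $[Z]|_{Y'}$
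is the push-forward from $Z'$ of the top Chern class of
$N_{Z/Y}|_{Z'}/N_{Z'/Y'}$.
\end{itemize}

Let $F(x,y)=\sum a_{ij}x^iy^j$ be the formal group law, $[j](t)$ its $j$-series,
and $v_i$ the coefficient of $t^{p^i}$ in $[p](t)$. So $v_0=p$. Put
$I(n)=(v_0,\ldots,v_{n-1})$. Recall that, for $n\geq1$, the ring $\laz/I(n)$ is
polynomial over $\mathbb F_p$ with $v_n$ among the variables, and that
\begin{equation}\label{pseries}
[p](t)\equiv v_nt^{p^n}+(\text{higher powers of }t)\pmod{I(n)}.
\end{equation}

A Chow motive $M=(X,\rho)$ with $\zz_{(p)}$-coefficients lifts to a cobordism
motive, uniquely up to isomorphism \cite[Corollary 2.8]{VY}. We keep the letter
$\rho$ for the lifted projector in $\Omega(X\times X)_{(p)}$.

\begin{defi}[{\cite[Definition 2.12]{TM}}]
The motive $M$ has $p$-level $n$ if the annihilator of $\rho$ in $\laz_{(p)}$ has
radical $I(n)\laz_{(p)}$.
\end{defi}

In \cite{TM} the annihilator is taken in $BP$. This gives the same $n$: after a
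change of orientation, $\Omega_{(p)}$ is a polynomial algebra over $BP^*$, and the
ideals $I(n)$ correspond.

For a smooth variety $Y$ put
$$\Omega_G(Y)=\varprojlim_N\ \Omega(Y)[t]/([p](t),t^N).$$
For a point this is $\laz[[t]]/([p](t))$. Put also
$$\varepsilon(x)=\prod_{j=1}^{p-1}F(x,[j](t)),\qquad
e=\varepsilon(0)=(p-1)!\,t^{p-1}+\ldots$$
The next statement lists the usual properties of the $p$-th power. It is proved in
the Appendix.

\begin{prop}\label{power}
Suppose that $k$ contains the $p$-th roots of unity. There are maps
$P:\Omega(Y)\to\Omega_G(Y)$, commuting with restriction to open subsets, such that:
\begin{itemize}
\item[$(1)$] $P(x+y)=P(x)+P(y)+\tau\sum_{0<i<p}\frac1p\binom pi x^iy^{p-i}$, where
$\tau\in\laz[[t]]/([p](t))$ is a fixed element with $t\tau=0$;
\item[$(2)$] $P(\alpha x)=P(\alpha)P(x)$ and $P(\alpha)\equiv\alpha^p\pmod t$,
for $\alpha\in\laz$;
\item[$(3)$] $P([Z])=i_*\prod_j\varepsilon(c_1(L_j))$, for a smooth closed
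subvariety $i:Z\to Y$ whose normal bundle is a sum of line bundles $L_j$. In
particular, $P(1)=1$.
\end{itemize}
\end{prop}

\section{The dimension of a torsion motive}

Fix $n\geq2$ and put $I=I(n)$, $q=p^{n-1}$. In the two Propositions of this
Section, $k$ contains the $p$-th roots of unity.

We first compute the effect of $P$ on the coefficients. The localization
$\fo=(\laz/I(n-1))_I$ is a discrete valuation ring with uniformizer $u=v_{n-1}$.
By (\ref{pseries}), applied to $n-1$ and to $n$, we have in $\fo[[t]]$:
$$[p](t)=t^qg(t),\qquad g(0)=u,\qquad
g(t)\equiv(\text{unit})\cdot t^{q(p-1)}\pmod u.$$
The ring $\fo[[t]]$ is regular local of dimension two, with maximal ideal
$(u,t)=(g,t)$. Hence $R=\fo[[t]]/(g)$ is a discrete valuation ring with
uniformizer $t$. Its valuation $\nu$ satisfies
$$\nu(u)=q(p-1),\qquad \nu(e)=p-1.$$

\begin{prop}\label{valuation}
The map $\varphi:\laz\to R$ induced by $P$ is a ring homomorphism. If the image of
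$\alpha\in\laz$ in $\fo$ is a unit times $u^l$, then $\nu(\varphi(\alpha))=l(p-1)$.
\end{prop}

\begin{proof}
Since $t\tau=0$, the image of $\tau$ in the domain $R$ is zero. So $P$ becomes
additive over $R$, and $\varphi$ is a ring homomorphism.

Let $x,y$ be the hyperplane classes on $\pp^r\times\pp^r$. Then $x^iy^j$ is the
class of a product of linear subspaces, and $F(x,y)$ is the class of a smooth
divisor of type $(1,1)$. Put $\gamma(x)=x\,\varepsilon(x)=ex+\ldots$. Applying
Proposition \ref{power} to the equality $F(x,y)=\sum a_{ij}x^iy^j$, for all $r$,
we get
$$\gamma(F(x,y))=\sum\varphi(a_{ij})\,\gamma(x)^i\gamma(y)^j
\quad\text{in }R[[x,y]].$$
It follows that $\gamma([p](x))=[p]^\varphi(\gamma(x))$, where $[p]^\varphi$ is the
$p$-series with $\varphi$ applied to its coefficients. The lowest term on the left
is $eux^q$. Therefore the lowest term of $[p]^\varphi(x)$ is $e^{1-q}ux^q$. This
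shows that $\varphi$ kills $I(n-1)$, and that
$$\nu(\varphi(v_{n-1}))=q(p-1)-(q-1)(p-1)=p-1.$$
Finally, $\alpha\equiv v_{n-1}^l\beta\pmod{I(n-1)}$ with $\beta\notin I$, and
$\varphi(\beta)\equiv\beta^p\pmod t$ is a unit of $R$.
\end{proof}

Now we apply $P$ to a relation satisfied by a projector.

\begin{prop}\label{relation}
Let $X$ be smooth projective of pure dimension $d>0$, and let
$\rho\in\Omega^d(X\times X)$ be a projector whose annihilator $J\subset\laz$ has
radical $I$. Then there is an ideal $\ov J$, with $J\subset\ov J\subset I$, such
that
$$e^dP(\alpha)=0\quad\text{in}\quad(\laz/\ov J)_I[[t]]/([p](t)),
\quad\text{for all }\alpha\in\ov J.$$
\end{prop}

\begin{proof}
Put $Y=X\times X$, and call an open subset $Y^\circ\subset Y$ {\it large} if its
complement has codimension $>d$. By the degree formula, an element of
$\Omega^r(Y)$ is an $\laz$-combination of resolutions of subvarieties of
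codimension $\geq r$, with integer coefficients in codimension $r$. Together with
localization, this gives
$$\ov\Omega:=\varinjlim_{Y^\circ\text{ large}}\Omega(Y^\circ)
=\Omega(Y)/\laz\cdot\Omega^{>d}(Y).$$
Let $\ov\rho\in\ov\Omega$ be the image of $\rho$, and let $\ov J\supset J$ be its
annihilator. A composite of $d+1$ correspondences of degree $>d$ has degree $>2d$,
and so vanishes. Hence $\alpha^{d+1}\rho=(\alpha\rho)^{\circ(d+1)}=0$ for
$\alpha\in\ov J$, which shows that $\ov J\subset I$.

Let $\alpha\in\ov J$. On a suitable large $Y^\circ$ we have $\alpha\rho=0$ and
$\rho=\sum m_i[Z_i]$, where $m_i\in\zz$ and the $Z_i$ are disjoint smooth closed
subvarieties of codimension $d$ with trivial normal bundles. As $d>0$, all the
products $[Z_i][Z_j]$ vanish, including the squares. By Proposition \ref{power},
$P$ is additive on the span of the $[Z_i]$, and $P([Z_i])=e^d[Z_i]$. So
$0=P(\alpha\rho)=e^dP(\alpha)\rho$ in $\Omega_G(Y^\circ)$, and therefore
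\begin{equation}\label{tensor}
\ov\rho\otimes e^dP(\alpha)=0\quad\text{in}\quad
\ov\Omega\otimes_\laz\laz[t]/([p](t),t^N),\quad\text{for all }N.
\end{equation}

It remains to cancel $\ov\rho$. The local ring $\Lambda=(\laz/J)_I$ has nilpotent
maximal ideal, since $I$ is finitely generated. By (\ref{pseries}) and Weierstrass
preparation, $\Lambda'=\Lambda[[t]]/([p](t))$ is a free $\Lambda$-module of finite
rank, and $t$ is nilpotent in it. Composition with $\rho$ is $\laz$-linear and
preserves degrees, so it acts on $\ov\Omega$. It fixes $\ov\rho$, and its image is
killed by $J$. Thus $H=(\rho\circ\ov\Omega)_I\subset\ov\Omega_I$ is a
$\Lambda$-module in which $\ov\rho$ has annihilator $\ov J\Lambda$. Composing
(\ref{tensor}) with $\rho$, for $N$ large, we get $\ov\rho\otimes e^dP(\alpha)=0$
in $H\otimes_\Lambda\Lambda'$. So the coordinates of $e^dP(\alpha)$ in a basis of
$\Lambda'$ lie in $\ov J\Lambda$.
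\end{proof}

\begin{thm}[Vishik]\label{main}
Let $k$ be any field of characteristic zero, and let $M=(X,\rho)$ be a Chow motive
over $k$ with $\zz_{(p)}$-coefficients which has $p$-level $n$. Then
$\displaystyle\dim(X)\geq\frac{p^n-1}{p-1}$.
\end{thm}

\begin{proof}
Put $d=\dim(X)$. There is nothing to prove for $n=0$. If $n\geq1$, then $\rho$ is a
non-zero torsion element. So $d\geq1$, because the cobordism of a smooth
zero-dimensional variety is a free $\laz$-module. This settles $n=1$.

Let $n\geq2$. Multiplying the components of $X$ by projective spaces, we make $X$
equidimensional. We may adjoin the $p$-th roots of unity to $k$: the degree of
this extension is prime to $p$, so restriction is injective on $\Omega_{(p)}$ by
the projection formula, and the level is unchanged. Being torsion, $\rho$ comes
from a unique $p$-primary torsion element of $\Omega^d(X\times X)$. This element
is a projector whose annihilator has radical $I$. So Proposition \ref{relation}
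applies.

Since $\ov J$ has radical $I$, we have $\ov J\fo=(u^l)$ with $1\leq l<\infty$.
Choose $\alpha\in\ov J$ generating this ideal, and represent $P(\alpha)$ by a
power series. In $\fo[[t]]$, the element $e$ is a unit times $t^{p-1}$. Setting
$s=\max(d(p-1)-q,\,0)$, we obtain from Proposition \ref{relation} an equality
$$t^{q+s}P(\alpha)=u^l\,a(t)+t^qg(t)\,b(t)\quad\text{in }\fo[[t]].$$
It forces $t^q$ to divide $a(t)$. Cancelling $t^q$ and passing to $R$, we find
$t^s\varphi(\alpha)\in u^lR$. By Proposition \ref{valuation},
$$s+l(p-1)\geq lq(p-1).$$
In particular $s>0$, so $s=d(p-1)-q$. Thus
$$d(p-1)\geq q+l(q-1)(p-1)\geq p^n-p+1.$$
This says that $d>\frac{p^n-1}{p-1}-1$, and the Theorem follows.
\end{proof}

\begin{rem}
The equality $\sqrt J=I(n)$ enters only as the hypothesis of the Theorem. The
separate fact that every non-zero motive satisfies it for some $n$
\cite[Corollary 2.11]{TM} is neither used nor reproved here.
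\end{rem}

\begin{rem}
It matters that $P$ is defined modulo $[p](t)$. The additive operation of
\cite[Section 6]{SOp} is defined modulo $[p](t)/t$. With it, $t^q$ would be
replaced by $t^{q-1}$ in the last proof, and the bound would drop by one.
\end{rem}

\section{Appendix: Powers and double point relations}

Here we prove Proposition \ref{power}. The field $k$ contains
$k_0=\qq(\mu_p)$, and we identify $G=\mu_p$ with $\zz/p$.

A {\it cycle} on $Y$ is an element of the free abelian group on the isomorphism
classes of projective maps $V\to Y$ with $V$ smooth and irreducible. By
Levine--Pandharipande \cite[Theorem 1]{LP}, $\Omega_*(Y)$ is the group of cycles
modulo the {\it double point relations}
\begin{equation}\label{dpr}
D_1+D_2=D_3+Q.
\end{equation}
Such a relation comes from a projective map $W\to Y\times\pp^1$ with $W$ smooth and
equidimensional. The fiber of $W$ over $0$ is the sum of smooth divisors $D_1,D_2$
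meeting transversally, the fiber over $\infty$ is a smooth divisor $D_3$, and $Q$
is the bundle $\pp(\cO\oplus\cO(D_2))$ over $D_1\cap D_2$.

Let $G$ act on $U_N=\mathbb A^N\setminus0$ by scalars, and put $B_N=U_N/G$. For a
smooth $G$-variety $Y$, define
$$\Omega_G(Y)=\varprojlim_N\ \Omega((Y\times U_N)/G).$$
The varieties $U_N$ and $B_N$ are the complements of the zero sections in
$\cO(-1)$ and $\cO(-p)$ over $\pp^{N-1}$. By localization,
$\Omega(Y\times B_N)=\Omega(Y)[t]/([p](t),t^N)$ with $t=c_1(\cO(-1))$. So for the
trivial action we recover the earlier definition. Pull-back to $Y\times U_N$
followed by push-forward to the quotient gives the transfer
$\operatorname{tr}:\Omega(Y)\to\Omega_G(Y)$. For a point, put
$\tau=\operatorname{tr}(1)$. Then $t\tau=0$, since $\cO(-1)$ is trivial on $U_N$.

For an effective cycle $x=(V\to Y)$ on a smooth $Y$, put
$\cP(x)=[V^p\to Y^p]\in\Omega_G(Y^p)$, where $G$ permutes the factors. Splitting
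the $p$-th power of a disjoint union into orbits, we get
\begin{equation}\label{sum}
\cP(x+y)=\cP(x)+\cP(y)+\sum_w\operatorname{tr}(w).
\end{equation}
Here $w$ runs over the non-constant words of length $p$ in $x,y$, up to rotation,
read as external products in $\Omega(Y^p)$. In the same way, for
$x=\sum m_iV_i$,
$$\cP(x)=\sum_i\Big(m_i\cP(V_i)+\frac{m_i^p-m_i}{p}\operatorname{tr}[V_i^p]\Big)
+\sum m_{i_1}\cdots m_{i_p}\operatorname{tr}[V_{i_1}\times\cdots\times V_{i_p}],$$
with the last sum over non-constant sequences up to rotation. We use this formula
to define $\cP$ on all cycles. It is a combination of integer-valued polynomials
in the $m_i$, and such a function is determined by its values for $m_i\geq0$. So
the following facts extend from effective cycles to all cycles: formula
(\ref{sum}); the equality $\cP(\alpha x)=\cP(\alpha)\cP(x)$ for a cycle $\alpha$ on
a point; and the compatibility of $\cP$ with push-forwards and with restriction to
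open subsets.

We must show that $\cP$ respects (\ref{dpr}). We start with a cellular variety.

\begin{lem}\label{cellular}
Let $T$ be a vector bundle over a product $\Pi$ of projective spaces over $k_0$. If
effective cycles $x,y$ of codimension one have the same class in $\Omega^1(T)$,
then $\cP(x)=\cP(y)$.
\end{lem}

\begin{proof}
Embed $k_0$ in $\cc$ and put $E=(T^p\times U_N)/G$. The class of
$(V^p\times U_N)/G$ in $MU^*(E(\cc))$ depends only on the class of $V$ in
$MU^2(T(\cc))$. Indeed, this is the external power operation of \cite{tD},
\cite[\S3]{Qu}. So it suffices to show that realization is injective on
$\Omega(E)$. For this we may assume that $T=\Pi$, by homotopy invariance.

The group $G$ permutes the standard affine cells of $\Pi^p$, and the closure $Z$ of
each cell is a product of linear subspaces. The orbits of cells give strata
$S_1,S_2,\ldots$ of $E$, which we list in order of non-increasing dimension. For a
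free orbit, $S_j$ is a vector bundle over $C_j=U_N$, and is open in
$\ov S_j=Z\times U_N$. For a $G$-stable cell, $S_j$ is a vector bundle over
$C_j=B_N$, and is open in $\ov S_j=(Z\times U_N)/G$. In both cases $\ov S_j$ is
smooth and maps to $C_j$, and the finite map $\ov S_j\to E$ sends
$\ov S_j\setminus S_j$ to later strata.

Let $A$ be $\Omega$ or $MU^*$, and let $E_j$ be the open set
$S_1\cup\ldots\cup S_j$. Pulling back to $\ov S_i$, pushing forward and restricting
gives
$$\theta_j:\bigoplus_{i\leq j}A(C_i)\to A(E_j).$$
On the last summand, this is the push-forward from $A(C_j)=A(S_j)$. For $\Omega$,
localization and induction on $j$ show that $\theta_j$ is surjective. For $MU^*$
it is bijective: the surjectivity of $\theta_{j-1}$ makes the Gysin sequence
$0\to A(S_j)\to A(E_j)\to A(E_{j-1})\to0$ short exact, and the five lemma applies.

It is therefore enough that realization be injective for $U_N$ and $B_N$. Their
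algebraic cobordism rings are the quotients of $\laz[t]/(t^N)$ by $t$ and by
$[p](t)$. These embed in $MU^*$ by the Gysin sequence of the zero section.
\end{proof}

\begin{prop}\label{descent}
For every smooth $Y$ over $k$, the map $\cP$ descends to
$\Omega(Y)\to\Omega_G(Y^p)$.
\end{prop}

\begin{proof}
The transfer terms in (\ref{sum}) depend only on cobordism classes. So, once we
know that $\cP(D_1+D_2)=\cP(D_3+Q)$ for a relation (\ref{dpr}), the same holds
after adding any cycle to both sides. As $\cP$ commutes with push-forwards, it
suffices to prove this equality in $\Omega_G(W^p)$.

Write $\cO(D_1)$ and $\cO(D_2)$ as differences of very ample bundles. This gives a
map from $W$ to a product $\Pi$ of four projective spaces, under which
$L_1=\cO(1,-1,0,0)$, $L_2=\cO(0,0,1,-1)$ and $L_3=L_1\otimes L_2$ pull back to the
$\cO(D_i)$. Let $T$ be the total space of $L_1\oplus L_2\oplus L_3$, taken over
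$k_0$. The equations of the $D_i$ lift our map to $f:W\to T_k$.

Let $s_i$ be the tautological section of $L_i$ on $T$, and $D_i'$ its divisor. Let
$Q'$ be the bundle $\pp(\cO\oplus L_2)$ over $D_1'\cap D_2'$. Then $D_i$ and $Q$
are the transversal pull-backs of $D_i'$ and $Q'$ under $f$. Since distinct fibers
of $W\to\pp^1$ are disjoint, the image of $f$ misses $\Sigma=\{s_1s_2=s_3=0\}$.

Outside $\Sigma$, the ratio $s_1s_2/s_3$ is a morphism to $\pp^1$. Its graph gives
the double point relation $D_1'+D_2'=D_3'+Q'$ on $T\setminus\Sigma$. By
localization, there are effective cycles $z,z'$ of codimension one, with images in
$\Sigma$, such that
$$D_1'+D_2'+z=D_3'+Q'+z'\quad\text{in }\Omega^1(T).$$
By Lemma \ref{cellular}, $\cP$ takes the same value on the two sides. Extend
scalars to $k$ and pull back along $f^p:W^p\to T_k^p$. A power of a transversal
square is transversal, and $z,z'$ have empty pull-backs. So we obtain
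$\cP(D_1+D_2)=\cP(D_3+Q)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{power}]
Put $P=\Delta^*\cP$, where $\Delta:Y\to Y^p$ is the diagonal. Part $(1)$ follows
from (\ref{sum}), since $\Delta^*\operatorname{tr}(w)=\tau\cdot\Delta^*w$. The
product formula in $(2)$ was noted above. Setting $t=0$ amounts to restricting to
the point of $B_N$ under a $k$-point of $U_N$. This forgets the action and gives
$\alpha^p$, for effective $\alpha$ and hence for all $\alpha$.

For $(3)$, the intersection of $Z^p$ with the diagonal is $Z$. The excess bundle is
the quotient of $N_{Z/Y}^{\oplus p}$ by the diagonal copy of $N_{Z/Y}$. It is the
sum of the twists of $N_{Z/Y}$ by the non-trivial characters of $G$. On
$Z\times B_N$ it becomes $\bigoplus_j\bigoplus_{r=1}^{p-1}L_j\otimes\cO(-r)$, whose
top Chern class is $\prod_j\varepsilon(c_1(L_j))$. The excess formula finishes the
proof.
\end{proof}

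\begin{thebibliography}{99}
\small

\bibitem{BH} T.~Bachmann, M.~Hoyois, {\it Norms in motivic homotopy theory},
Ast\'erisque {\bf 425} (2021).

\bibitem{Br} P.~Brosnan, {\it Steenrod operations in Chow theory},
Trans. Amer. Math. Soc. {\bf 355} (2003), 1869--1903.

\bibitem{Bu} J.~Buchanan, {\it Algebraic cobordism and the Lazard ring}, in: Report
on the first Jane Street Math+AI Workshop, arXiv:2612.50916.

\bibitem{tD} T.~tom Dieck, {\it Steenrod-Operationen in Kobordismen-Theorien},
Math. Z. {\bf 107} (1968), 380--401.

\bibitem{GO} S.~Gorchinskiy, D.~Orlov, {\it Geometric phantom categories},
Publ. Math. IH\'ES {\bf 117} (2013), 329--349.

\bibitem{Ha} J.~Hahn, {\it On the Bousfield classes of $\mathrm H_\infty$-ring
spectra}, arXiv:1612.04386.

\bibitem{HN} J.~Huryn, W.~C.~Newman, {\it On the torsion in the Chow motive of an
Enriques surface}, arXiv:2609.04360.

\bibitem{LM} M.~Levine, F.~Morel, {\it Algebraic cobordism}, Springer Monographs in
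Mathematics, 2007.

\bibitem{LP} M.~Levine, R.~Pandharipande, {\it Algebraic cobordism revisited},
Invent. Math. {\bf 176} (2009), 63--130.

\bibitem{Qu} D.~Quillen, {\it Elementary proofs of some results of cobordism theory
using Steenrod operations}, Adv. Math. {\bf 7} (1971), 29--56.

\bibitem{SS} P.~Sechin, N.~Semenov, {\it Applications of the Morava $K$-theory to
algebraic groups}, arXiv:1805.09059.

\bibitem{Ta} T.~Tausendpfund, {\it Motivic $C_p$-power operations in
$\mathrm{MGL}$}, arXiv:2610.35903.

\bibitem{SOp} A.~Vishik, {\it Symmetric operations for all primes and Steenrod
operations in algebraic cobordism}, Compositio Math. {\bf 152} (2016), 1052--1070.

\bibitem{SU} A.~Vishik, {\it Stable and unstable operations in algebraic cobordism},
Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 52} (2019), 561--630.

\bibitem{PO} A.~Vishik, {\it Operations and poly-operations in algebraic cobordism},
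arXiv:1409.0741.

\bibitem{TM} A.~Vishik, {\it Torsion motives}, Int. Math. Res. Not. {\bf 2023},
no.~23, 20252--20295; arXiv:2106.11382. We follow the arXiv numbering.

\bibitem{VY} A.~Vishik, N.~Yagita, {\it Algebraic cobordisms of a Pfister quadric},
J. London Math. Soc. {\bf 76} (2007), 586--604.

\end{thebibliography}

\end{document}
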